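\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Koszul sheaves and almost split sequences]{Koszul sheaves and almost split sequences over projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the relative Auslander--Reiten theory of Koszul sheaves from projective space to every projective variety $X$ of dimension at least two with $H^1(\cO_X(-1))=0$. This covers every such normal variety, suitably embedded. All components of the Auslander--Reiten quiver but one are cones $\mathbb NA_\infty$, one for each regular component of a Kronecker quiver. We prove the corresponding result for Koszul modules over quadratic algebras of depth at least two, with no noetherian or Artin--Schelter hypothesis.

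On projective space the Koszul sheaves are the $0$-regular sheaves. We show that the $0$-regular sheaves on an arbitrary projective variety of positive dimension have right almost split sequences if and only if the variety has minimal degree or is a smooth elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how much of the Auslander--Reiten theory of sheaves on projective space depends on projective space. Mart\'{\i}nez-Villa \cite{M} considered the sheaves coming from Koszul modules over a noetherian Artin--Schelter regular Koszul algebra. He showed that they have right almost split sequences and that, in global dimension at least three, all but finitely many components lie in a quiver $\mathbb ZA_\infty$. With Zacharia \cite{MZ} he developed the case of $\PP^n$ further. The method, which goes back to \cite{GMRSZ}, uses the almost split sequences of the selfinjective Koszul dual. This confines its commutative applications to $\PP^n$. On other smooth varieties J{\o}rgensen \cite{J1} obtained almost split sequences, but their terms are in general only quasi-coherent.

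We do not use the Koszul dual. A direct computation shows that the inverse Auslander--Reiten translate of a linear presentation is an \emph{injective} matrix of linear forms. Theorem \ref{modules} deduces existence for all quadratic quiver algebras of depth at least two, and gives the exact shape of every component when the simple modules have projective dimension at least three. Theorem \ref{sheaves} does the same on every projective variety of dimension at least two with $H^1(\cO(-1))=0$. It also locates the vector bundles in the components.

The Koszul sheaves on $\PP^n$ can also be described as the $0$-regular sheaves, and on other varieties this gives a different category. Theorem \ref{regular} decides completely when that category has right almost split sequences, in any characteristic and with arbitrary singularities.

The passage to representations of the separated quiver is taken from \cite{GMRSZ}; for sheaves see also \cite{AK}. Cones of Steiner bundles on projective spaces and Grassmannians occur in the work of Worch \cite{W} and of Bissinger and Farnsteiner \cite{BF}. The use of approximations to produce almost split sequences is due to Auslander and Smal{\o} \cite{AS}; see also \cite{J2}, \cite{LNP}.

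\section{Some basic facts on hereditary algebras and projective varieties}

Let $k$ be a field. Subcategories are full and closed under finite sums and direct summands. A non-split exact sequence $0\to M\to E\to Z\to0$, with terms in a subcategory $\mathcal C$ and with $M,Z$ indecomposable, is \emph{almost split in $\mathcal C$} if the following hold. Every map $M\to G$ in $\mathcal C$ which is not a split monomorphism factors through $E$, and so does every map $G\to Z$ in $\mathcal C$ which is not a split epimorphism. The sequence is determined by $M$, and we write $Z=\sigma M$. Its middle term gives the arrows leaving $M$ in the Auslander--Reiten quiver of $\mathcal C$. As in \cite{M}, we say that $\mathcal C$ has \emph{right almost split sequences} if each indecomposable which starts a non-split exact sequence in $\mathcal C$ starts an almost split one.

Let $H$ be a finite dimensional path algebra with translation $\tau$; see \cite{ARS} for what follows. There are no nonzero maps from preinjective to regular or preprojective modules, nor from regular to preprojective ones. On regular modules $\tau$ is an equivalence preserving short exact sequences. If $H$ is tame, the indecomposable regular modules are $\tau$-periodic.

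\begin{theorem}\label{wild}
Let $H$ be connected and wild.

1) \cite{Ri} Each regular component has the shape $\mathbb ZA_\infty$. Its modules are the $S_i[l]$, $i\in\mathbb Z$, $l\ge1$, where $S_i[1]=S_i$ is quasi-simple and $\tau^{-1}S_i[l]=S_{i+1}[l]$. There are inclusions $S_i[l]\subset S_i[l+1]$ and exact sequences
\[0\to S_i\to S_i[l+1]\to S_{i+1}[l]\to0.\]

2) \cite{Ba} If $M,M'$ are nonzero regular modules, then $\Hom(M,\tau^mM')\ne0$ for $m\gg0$. \qed
\end{theorem}

A \emph{cone} is the full subquiver on the $S_i[l]$ with $i\ge i_0$, for some $i_0$. It has the shape $\mathbb NA_\infty$. Its \emph{rays} are obtained by fixing $i$.

Whenever we speak of varieties, $k$ is algebraically closed. A variety $X$ is integral and projective of dimension $d\geq1$, with a very ample line bundle $\cO(1)$. We put $V=H^0(\cO(1))$ and $N=\dim V$. Sheaves are coherent, and $\cO_x$ is the skyscraper sheaf at a closed point $x$. A sheaf $F$ is \emph{$m$-regular} if $H^i(F(m-i))=0$ for all $i\ge1$. The $0$-regular sheaves form an extension closed subcategory $R(X)$, which contains a twist of every sheaf. We say that $X$ has \emph{minimal degree} if $\deg X=\operatorname{codim}X+1$ in $\PP(V)$.

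\begin{theorem}[\cite{EG}, \cite{EGHP}]\label{mindeg}
The variety $X$ has minimal degree if and only if $\cO_X$ is $1$-regular. In this case $X$ is normal and $H^i(\cO_X(j))=0$ for $0<i<d$ and all $j$. \qed
\end{theorem}

\section{Koszul modules and Koszul sheaves}

Let $\Gamma=kQ/I$, where $Q$ is a finite quiver and $I$ is generated by quadratic relations. Write $V=\Gamma_1$ and $J=\Gamma_{\ge1}$. An arrow $\alpha$ satisfies $\alpha=e_{t(\alpha)}\alpha e_{s(\alpha)}$. Modules are graded left modules, and maps in our categories have degree zero. A module is \emph{Koszul} if the $i$-th term of its minimal projective resolution is finitely generated in degree $i$ for all $i$. It is \emph{linearly presented} if this holds for $i=0,1$. We denote by $K_\Gamma$ the category of Koszul modules with zero socle.

Let $H$ be the path algebra of the separated quiver of $Q$. We write $H$-modules as $Y=(A,B)$, where $A,B$ are finite dimensional $\Gamma_0$-modules with a structure map $\varphi:A\to V\otimes_{\Gamma_0}B$. The structure map induces
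\[d_Y:\Gamma(-1)\otimes_{\Gamma_0}A\to\Gamma\otimes_{\Gamma_0}B,\qquad \Phi Y=\coker d_Y.\]
For a $\Gamma$-module $M$ put $\Psi M=(\ker(V\otimes_{\Gamma_0}M_0\to M_1),M_0)$. Then $\Phi$ and $\Psi$ are inverse equivalences between the $H$-modules with $\varphi$ injective and the linearly presented $\Gamma$-modules. The indecomposable injective $H$-modules are $(S,0)$ and $\Psi S$, with $S$ simple in degree zero.

The functor $\tau^{-1}$ is the Coxeter functor, that is, reflection at the sources followed by reflection at the remaining vertices \cite{Ga}. The sign in \cite{Ga} is immaterial for a bipartite quiver. Explicitly, let $\varphi$ be injective and put $M_0=B$, $M_1=\coker\varphi$. Then $\tau^{-1}Y=(M_1,B')$, where
\begin{equation}\label{cox}
e_iB'=\Big(\bigoplus_{s(\alpha)=i}e_{t(\alpha)}M_1\Big)\Big/\{(\alpha w)_\alpha: w\in e_iM_0\}.
\end{equation}
The arrow $\alpha$ acts through the inclusion of the summand indexed by $\alpha$.

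For a sheaf $F$ on a variety $X$ put $\Omega F=\ker(H^0(F)\otimes\cO\to F)\otimes\cO(1)$.

\begin{definition}
For $1\le p\le\infty$, let $K_p(X)$ be the category of sheaves $F$ such that $\Omega^iF$ is globally generated for every integer $0\le i\le p$. The objects of $K_\infty(X)$ are the Koszul sheaves.
\end{definition}

\begin{proposition}\label{exhaust}
1) $R(X)\subset K_1(X)$.

2) If $\Gamma=\bigoplus_jH^0(\cO(j))$ is a Koszul algebra, then $R(X)\subset K_\infty(X)$.

3) $K_\infty(\PP^n)=R(\PP^n)$, and this is the category of sheaves associated to Koszul modules over the polynomial ring.
\end{proposition}

\begin{proof}
Let $F\in R(X)$. The module $M=\bigoplus_{j\ge0}H^0(F(j))$ has a linear resolution over $\operatorname{Sym}V$ \cite{EG}. Restricting its presentation to $X$ gives 1). In case 2), $M$ is a Koszul $\Gamma$-module by \cite{AE}. Its first syzygy, shifted by one, is $\bigoplus_{j\ge0}H^0((\Omega F)(j))$ and is again Koszul, so 2) follows by induction. Finally, a sheaf on $\PP^n$ with a resolution by sums of $\cO,\cO(-1),\cO(-2),\dots$ is $0$-regular, which gives 3).
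\end{proof}

Thus $K_\infty(\PP^n)$ is the category studied in \cite{M} and \cite{MZ}.

\section{The Auslander--Reiten quiver of $K_\Gamma$}

The following proposition will be applied both to modules and to sheaves.

\begin{proposition}\label{abstract}
Let $\cT\subset\cA$ be subcategories of $\operatorname{mod}H$ such that:

a) $\cT$ contains the projective modules and is closed under submodules and extensions;

b) $\cA$ contains no nonzero injective module, and $\tau^{-1}\cA\subset\cT$;

c) if $0\to Y'\to Y\to Y''\to0$ is exact and $Y''\in\cT$, then $Y'\in\cA$ if and only if $Y\in\cA$.

Then the almost split sequence of $\operatorname{mod}H$ starting at any indecomposable of $\cA$ lies in $\cA$. The Auslander--Reiten quiver of $\cA$ is a full subquiver of that of $H$, containing all preprojective and no preinjective modules.

Assume in addition:

d) each block of $H$ has an indecomposable module $Y\notin\cT$ with $0\ne\tau^{-1}Y\in\cT$.

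Then every block is wild, and $\cA$ meets every regular component in a cone.
\end{proposition}

\begin{proof}
The assertions on almost split sequences and on the quiver follow from b) and c). Since $\tau^{-1}\cT\subset\cT$, all preprojective modules are in $\cT$. A preinjective module in $\cA$ would give an injective one by applying $\tau^{-1}$ repeatedly.

Assume d) and fix a block. The module $Y$ is neither preprojective nor preinjective. It is not periodic, because $\tau^{-m}Y\in\cT$ for all $m\ge1$. So the block is wild. Let $M\ne0$ be a regular module in this block.

We claim that $\tau^{-m}M\in\cT$ for $m\gg0$. By a) we may assume that $M$ is not an extension of two nonzero regular modules. Such modules are called elementary, and we use an argument from \cite{KL}. By Theorem \ref{wild} there is, for $m\gg0$, a nonzero map $f$ from the elementary module $E=\tau^{-m}M$ to $\tau^{-1}Y$. Write $\ker f=P\oplus P'$ with $P$ preprojective and $P'$ regular. The nonzero module $E/P'$ has no preprojective summand, being a quotient of $E$. It has no preinjective summand, being an extension of $\operatorname{im}f$ by $P$. Hence it is regular, and so $P'=0$. Since $P$ and $\operatorname{im}f$ are in $\cT$, so is $E$.

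Next, $\tau^mM\notin\cA$ for $m\gg0$. Let $G$ be the smallest submodule of $Y$ with $Y/G\in\cT$. Then $G\ne0$ and $\Hom(G,\cT)=0$. So $G$ has no preprojective summand, and it is therefore regular. By Theorem \ref{wild}, $\tau^mM\notin\cT$ for $m\gg0$, whence $\tau^{m+1}M\notin\cA$.

It follows that in each regular component there is an $i_0$ such that $S_i\in\cA$ exactly for $i\ge i_0$. If $S_i\in\cA$, then $S_{i+1}[l]$ is filtered by modules of $\cT$, and $S_i[l+1]\in\cA$ by c). Conversely, if $S_i[l+1]\in\cA$, then $S_{i+1}[l]\subset S_{i+1}[l+1]\in\cT$, and $S_i\in\cA$ by c).
\end{proof}

We say that $\Gamma$ has \emph{depth at least two} if $\Ext^i_\Gamma(\Gamma_0,\Gamma)=0=\Ext^i_{\Gamma^{op}}(\Gamma_0,\Gamma)$ for $i=0,1$, in all internal degrees.

\begin{lemma}\label{keymod}
Assume $\Gamma$ has depth at least two. Let $M$ be a linearly presented module with zero socle, and let $Y=\tau^{-1}\Psi M$. Then $d_Y$ is injective.
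\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\Gamma\otimes_kM$ on the right through the first factor and on the left through the second. These actions commute. Identify $\Gamma\otimes_{\Gamma_0}M$ with the set of $z$ such that $ez=ze$ for all $e\in\Gamma_0$. Let $z_1\in\Gamma_j\otimes_{\Gamma_0}M_1$ be in the kernel of $d_Y$. By \eqref{cox} there is $z_0\in\Gamma_{j+1}\otimes_{\Gamma_0}M_0$ with $z_1v=vz_0$ for all $v\in V$.

We construct elements $z_s\in\Gamma_{j+1-s}\otimes_{\Gamma_0}M_s$ with
\[z_sv=vz_{s-1}\qquad(v\in V,\ s\ge1).\]
Given $z_{s-1}$ and $z_s$, the map $g(v)=vz_s$ is right $\Gamma_0$-linear. For every relation $\sum v\otimes v'$ of $\Gamma$ we have
\[\sum g(v)v'=\sum vv'z_{s-1}=0.\]
As $\Gamma$ is quadratic, $g$ extends to a map of right modules $J\to\Gamma\otimes_kM_{s+1}$. By the depth hypothesis there is a unique $z_{s+1}$ with $g(v)=z_{s+1}v$. For $e\in\Gamma_0$ we have $(ez_{s+1})v=g(ev)=(z_{s+1}e)v$, hence $ez_{s+1}=z_{s+1}e$. This completes the construction.

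For degree reasons $z_{j+2}=0$. If $z_s=0$, then $Vz_{s-1}=0$, and $z_{s-1}=0$ because $M$ has zero socle. Therefore $z_1=0$.
\end{proof}

\begin{theorem}\label{modules}
Let $\Gamma$ be a quadratic quiver algebra of depth at least two.

1) Every indecomposable $M\in K_\Gamma$ starts an almost split sequence in $K_\Gamma$. We have $\sigma M=\Phi\tau^{-1}\Psi M$, and this module has projective dimension at most one.

2) Assume every graded simple module has projective dimension at least three, possibly infinite. Then $\Psi$ identifies the Auslander--Reiten quiver of $K_\Gamma$ with the disjoint union of the preprojective components of $H$ and of one cone $\mathbb NA_\infty$ in each regular component of $H$.
\end{theorem}

\begin{proof}
Let $\cA$ be the essential image of $K_\Gamma$ under $\Psi$, and let $\cT$ consist of the $Y$ with $d_Y$ injective. A module $Y$ is in $\cA$ exactly when $(\ker d_Y)(2)$ is Koszul or zero and $\Phi Y$ has zero socle. If $Y\in\cT$, then $\Phi Y$ has zero socle because $\Ext^i_\Gamma(\Gamma_0,\Gamma)=0$ for $i=0,1$. So $\cT\subset\cA$. We check the hypotheses of Proposition \ref{abstract}.

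The functor $Y\mapsto\ker d_Y$ is left exact, so $\cT$ is closed under submodules and extensions. For an indecomposable projective $Y$, either $A=0$, or $d_Y$ sends $\gamma\in\Gamma e_j$ to $(\gamma\alpha)_{t(\alpha)=j}$. The latter map is injective because $\Gamma$ has zero right socle. This proves a). Condition b) follows from Lemma \ref{keymod} and the description of the injective $H$-modules. In the situation of c), the snake lemma gives $\ker d_{Y'}\cong\ker d_Y$ and an exact sequence
\[0\to\Phi Y'\to\Phi Y\to\Phi Y''\to0.\]
In particular $\Phi Y'$ and $\Phi Y$ have the same socle. This proves c), and 1) follows.

For 2), let $e$ be the idempotent of a vertex. The module $Je(1)$ is nonzero and linearly presented, and has zero socle. Its endomorphisms extend to $\Gamma e(1)$ by the depth hypothesis, so it is indecomposable. Hence $Y_e=\Psi(Je(1))$ is indecomposable and not injective, and $0\neq\tau^{-1}Y_e\in\cT$ by Lemma \ref{keymod}. But $Y_e\notin\cT$, since $Je$ has projective dimension at least two.

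Finally, $e_iV\ne0$ for every vertex $i$, as the right socle of $\Gamma$ is zero. So each block of $H$ contains a vertex $i$ on the side of $B$, and it contains $Y_e$ for any $e$ with $e_iVe\ne0$. This proves d).
\end{proof}

Both parts apply, for instance, to every commutative Koszul algebra of depth at least two other than $k[x,y]$. They also contain the case treated in \cite{M}.

\begin{corollary}
Let $\Gamma$ be an Artin--Schelter regular Koszul quiver algebra of global dimension $D\ge3$, not necessarily noetherian, and let $\pi$ be the quotient functor to $QGr\,\Gamma$. Then the category $\{\pi M: M\text{ Koszul}\}$ has right almost split sequences, and its Auslander--Reiten quiver is the one described in Theorem \ref{modules}.
\end{corollary}

\begin{proof}
The dual of the linear resolution of $\Gamma_0$ is, up to shift, a resolution of $\Gamma_0$ on the other side. So Theorem \ref{modules} applies, and
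\[\Ext^i_\Gamma(\Gamma_0,M)_j\cong\Tor^\Gamma_{D-i}(\Gamma_0,M)_{j+D}.\]
For Koszul $M$ this vanishes unless $j=-i$. The case $i=0$ shows that $M$ is the sum of a semisimple module and an object of $K_\Gamma$. The cases $i=0,1$ show that $\Hom(M',M)\to\Hom(M'_{\ge t},M)$ is bijective for $M,M'\in K_\Gamma$ and all $t$. Hence the exact functor $\pi$ is fully faithful on $K_\Gamma$.
\end{proof}

\section{Construction of almost split sequences of sheaves}

Let $X$ be a variety of dimension $d\ge2$, so that $N\ge3$. Now $H$ is the path algebra of the Kronecker quiver with $N$ arrows, and its modules are the linear maps $A\to V\otimes B$. We put
\[d_Y:A\otimes\cO(-1)\to B\otimes\cO,\qquad\Phi Y=\coker d_Y,\]
\[\Psi F=\big(\ker(V\otimes H^0(F)\to H^0(F(1))),\,H^0(F)\big).\]
The functor $\Phi$ is left adjoint to $\Psi$. The counit $\Phi\Psi F\to F$ is an isomorphism exactly when $F\in K_1(X)$. Hence $\Psi$ is fully faithful on $K_1(X)$.

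\begin{lemma}\label{keysheaf}
Let $F$ be a sheaf and $Y=\tau^{-1}\Psi F$. Then $d_Y$ is injective, and $\Phi Y$ is locally free at $x$ if and only if $\Hom(\cO_x,F)=0$.
\end{lemma}

\begin{proof}
Here $M_0=H^0(F)$ and $M_1=VM_0\subset H^0(F(1))$. Trivialize $\cO(1)$ at $x$. By \eqref{cox}, an element $z\in M_1$ is in the kernel of the fibre of $d_Y$ at $x$ if and only if there is $w\in M_0$ with $vw=v(x)z$ for all $v\in V$.

If $z\ne0$, then $w$ is a nonzero section killed by the space $V_x$ of forms vanishing at $x$. These forms generate the ideal of $x$, so $w$ defines a nonzero map $\cO_x\to F$. Conversely, such a map gives a section $w$ and a nonzero element $z=v_0w$ of the kernel, where $v_0(x)=1$.

So the fibre of $d_Y$ is injective exactly when $\Hom(\cO_x,F)=0$. This holds for all but finitely many $x$. As $X$ is integral, both assertions follow.
\end{proof}

\begin{theorem}\label{sheaves}
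Let $X$ be a variety of dimension at least two with $H^1(\cO(-1))=0$, and let $1\le p\le\infty$.

1) Every indecomposable $F\in K_p(X)$ starts an almost split sequence in $K_p(X)$. Its last term has a resolution
\[0\to\cO(-1)^a\to\cO^b\to\sigma F\to0.\]

2) The functor $\Psi$ identifies the Auslander--Reiten quiver of $K_p(X)$ with the disjoint union of the preprojective component of the Kronecker quiver with $N$ arrows and of one cone $\mathbb NA_\infty$ in each of its regular components.

3) The sheaf $\sigma F$ is locally free if and only if $F$ has no nonzero subsheaf of finite length, and $\sigma^2F$ is always locally free. The preprojective component, and each cone apart from its first two rays, consist of vector bundles.
\end{theorem}

\begin{proof}
Let $\cA$ be the essential image of $K_p(X)$ under $\Psi$, and let $\cT$ consist of the $Y$ with $d_Y$ injective. If the unit $Y\to\Psi\Phi Y$ is an isomorphism, then $\Phi Y\in K_1(X)$ and $\Omega^2\Phi Y=(\ker d_Y)(2)$. So $Y\in\cA$ exactly when the unit is an isomorphism and $\Omega^i((\ker d_Y)(2))$ is globally generated for $0\le i\le p-2$.

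Let $Y\in\cT$. Since $H^0(\cO(-1))=H^1(\cO(-1))=0$, we have $H^0(\Phi Y)=B$ and $\Omega\Phi Y=A\otimes\cO$. Thus the unit is an isomorphism, and $\cT\subset\cA$.

We check the hypotheses of Proposition \ref{abstract}. The indecomposable projectives $(0,k)$ and $(k,V^*)$ are in $\cT$, and a) follows from the left exactness of $Y\mapsto\ker d_Y$. The functor $\Phi$ kills the indecomposable injectives $(k,0)$ and $(V,k)$, so b) follows from Lemma \ref{keysheaf}.

In the situation of c) we have $\ker d_{Y'}\cong\ker d_Y$, and $\Phi$ takes the given sequence to an exact one. The functor $\Psi$ is left exact and the unit of $Y''$ is an isomorphism. By the snake lemma, the unit of $Y'$ is an isomorphism if and only if that of $Y$ is. This proves c).

For d) take $\Psi\cO_x=(V_x,k)$. It is indecomposable and not injective. It is not in $\cT$, because $\dim V_x\ge2$, while its inverse translate is in $\cT$ by Lemma \ref{keysheaf}. We obtain 1) and 2), with $\sigma F=\Phi\tau^{-1}\Psi F$.

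The first assertion of 3) is Lemma \ref{keysheaf}. For the second it suffices to show that $\Hom(\cO_x,\Phi Y)=0$ when $Y\in\cT$. A nonzero map would give $0\ne w\in B$ with $V_x\otimes w\subset A$. Then $d_Y$ would embed $V_x\otimes\cO(-1)$ in $w\otimes\cO$, which is impossible as $\dim V_x\ge2$. The last assertion follows, since $\Phi(0,k)$ and $\Phi(k,V^*)$ are locally free.
\end{proof}

The exception of two rays cannot be reduced: neither $\cO_x\in K_1(X)$ nor $\sigma\cO_x$ is locally free.

\begin{corollary}
Let $X$ be a normal variety of dimension at least two, and let $\cO(1)$ be a sufficiently high power of an ample line bundle. Then every sheaf is a twist of a Koszul sheaf, and Theorem \ref{sheaves} applies to $K_\infty(X)$. In characteristic zero Theorem \ref{sheaves} applies to every very ample line bundle on $X$, and every sheaf has a twist in $K_1(X)$.
\end{corollary}

\begin{proof}
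For a high power, $H^1(\cO(-1))=0$ by \cite[III.7.8]{H}, and the section ring is Koszul by \cite{ERT}. In characteristic zero the vanishing holds for every ample line bundle \cite{Mu}. Now use Proposition \ref{exhaust}.
\end{proof}

\section{Almost split sequences of regular sheaves}

In this section $X$ is an arbitrary variety. We say that $Z\in R(X)$ \emph{detects} $F\in R(X)$ if, for every $G\in R(X)$ and every $0\ne\xi\in\Ext^1(G,F)$, there is $f:Z\to G$ with $f^*\xi\ne0$. The next lemma is a variant of the criteria in \cite{LNP}.

\begin{lemma}\label{detect}
The category $R(X)$ has right almost split sequences if and only if every indecomposable $F\in R(X)$ is detected by some $Z\in R(X)$. If $\sigma F$ exists, it detects $F$.
\end{lemma}

\begin{proof}
If $\Ext^1(-,F)$ vanishes on $R(X)$, there is nothing to prove. An almost split sequence starting at $F$ is a pullback of every non-split sequence in $R(X)$ starting at $F$. So $\sigma F$ detects $F$.

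Conversely, let $Z$ detect $F$. Every nonzero subfunctor of $\Ext^1(-,F)$ on $R(X)$ is nonzero at $Z$. Choose one, $\Theta$, with $\dim\Theta(Z)$ minimal, and replace it by the subfunctor generated by $\Theta(Z)$. Then $\Theta$ is simple. Take $Z'$ indecomposable and $0\ne\delta\in\Theta(Z')$.

If $h:G\to Z'$ satisfies $h^*\delta\ne0$, then $\delta=(hs)^*\delta$ for some $s:Z'\to G$. So $hs$ is not nilpotent, and $h$ is a split epimorphism. Thus the epimorphism of $\delta$ is right almost split. As $F$ has a local endomorphism ring, $\delta$ is almost split \cite[Section 1]{LNP}.
\end{proof}

\begin{lemma}\label{approx}
Assume $\cO_X$ is $1$-regular. For every sheaf $Z_0$ there is a map $Z_0\to Z$, with $Z\in R(X)$, through which all maps from $Z_0$ to objects of $R(X)$ factor.
\end{lemma}

\begin{proof}
In the bounded derived category put $U_i=\cO(i)[-i]$, so that $\Hom(U_i,C)=\mathbb H^i(C(-i))$. Start with $C_d=Z_0$. For $i=d,\dots,1$, let $C_{i-1}$ be the cone of the evaluation map $\Hom(U_i,C_i)\otimes U_i\to C_i$. For $j\ge i$ the hypothesis gives
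\[\Hom(U_j,U_i[1])=H^{1+j-i}(\cO(i-j))=0.\]
By descending induction, $\Hom(U_j,C_{i-1})=0$ for all $j\ge i$. Hence $Z=C_0$ satisfies $\mathbb H^j(Z(-j))=0$ for all $j\ge1$. Every map from $Z_0$ to $G\in R(X)$ extends to $Z$, because $\Hom(U_i,G)=0$.

It remains to see that $Z$ is a sheaf. It has no cohomology in negative degrees, since the $U_i[1]$ have none. The exact Koszul complex $\cdots\to\bigwedge^2V\otimes\cO(-1)\to V\otimes\cO\to\cO(1)\to0$ shows that the vanishing of all $\mathbb H^j(Z(-j))$, $j\geq 1$, passes from $Z$ to $Z(1)$. Thus $\mathbb H^j(Z(m))=0$ for $j\ge1$ and $m\ge0$. For large $m$ this group is $H^0(\mathcal H^j(Z)(m))$, and Serre's theorem gives $\mathcal H^j(Z)=0$.
\end{proof}

The obstructions will come from curves. A \emph{linear curve} is a one-dimensional subscheme $D\subset X$ cut out by linear forms; when $d=1$ we allow $D=X$. Let $\cU(D)\subset R(X)$ be the category of \emph{Ulrich sheaves} on $D$, that is, the sheaves $G$ on $D$ with $H^0(G(-1))=H^1(G(-1))=0$. Its nonzero objects are pure of dimension one. It is closed under images, and therefore under kernels and cokernels. So it is an abelian category in which every object has finite length.

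\begin{lemma}\label{finite}
Let $D$ be a linear curve and $Z\in R(X)$. Only finitely many simple objects of $\cU(D)$, up to isomorphism, receive a nonzero map from $Z$.
\end{lemma}

\begin{proof}
Tensor $Z(-1)$ with the Koszul complex of the forms defining $D$. The cohomology sheaves are supported on $D$, so the first hypercohomology group is $H^1(Z|_D(-1))$. It vanishes because $H^{1+i}(Z(-1-i))=0$ for all $i\ge0$.

Let $G_1,\dots,G_m$ be non-isomorphic simple objects with nonzero maps $Z\to G_i$. The image of $Z\to\bigoplus G_i$ is a quotient of $Z|_D$ and a subsheaf of an Ulrich sheaf, so it lies in $\cU(D)$. It maps nontrivially to each $G_i$, and so equals $\bigoplus G_i$. Hence $m$ is at most the multiplicity of $Z|_D$.
\end{proof}

\begin{lemma}\label{infinite}
If $H^1(\cO_{D_{\rm red}})\ne0$, then $\cU(D)$ has infinitely many simple objects. If $D$ is integral, infinitely many of them are line bundles.
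\end{lemma}

\begin{proof}
Suppose first that a component $E$ of $D_{\rm red}$ has arithmetic genus $g\ge1$. The line bundles $P$ of degree $g-1$ without sections form an open subset of the $g$-dimensional variety $\Pic^{g-1}(E)$. This subset is nonempty: start from a line bundle with $H^1=0$ and subtract general points. The sheaves $P(1)$ are in $\cU(D)$, and they are simple because they have rank one on $E$.

Otherwise all components are smooth rational curves, and the normalization has $H^1(\cO)=0$. It can be reached by ring extensions of colength one. Indeed, let $\cO'$ be a non-normal local ring of a reduced curve, with maximal ideal $\mathfrak m$. Choose $u\notin\cO'$ in its normalization with $\mathfrak mu\subset\cO'$. Then $\mathfrak mu\subset\mathfrak m$ by integrality, and $\cO'[u]/\mathfrak m$ contains a subalgebra of dimension two.

At each step $h^1(\cO)$ drops by at most one, so some partial normalization has $h^1(\cO)=1$. In it choose a minimal reduced subcurve $E$ with $H^1(\cO_E)\ne0$. Then $E$ is connected, $\chi(\cO_E)=0$, and $\chi(\cO_{E'})>0$ for every nonempty proper subcurve $E'$. The group $\Pic^0(E)$ has dimension one, and its nontrivial elements $P$ have no cohomology. The map $\nu:E\to D$ is finite and birational onto its image. So the sheaves $(\nu_*P)(1)$ are pairwise non-isomorphic objects of $\cU(D)$.

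A nonzero proper pure quotient of $\nu_*P$ has the form $\nu_*(P|_{E'})$, and its Euler characteristic is $\chi(\cO_{E'})>0$. Hence these objects are simple.
\end{proof}

\begin{proposition}\label{curve}
Let $X$ be embedded by a subspace $V'\subset V$. Assume $H^1(\cO_D)=0$ for every generically reduced linear curve $D$ cut out by forms of $V'$. Then $\cO_X$ is $1$-regular.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=1$ being the hypothesis. Let $d\ge2$, and let $Y$ be the divisor of a general $v_0\in V'$. It is integral by Bertini's theorem, and $\cO_Y$ is $1$-regular by induction. By Theorem \ref{mindeg}, $Y$ is normal, so $\dim\operatorname{Sing}X\le d-2$.

Apply Theorem \ref{mindeg} and Serre vanishing to the sequences $0\to\cO_X(j-1)\to\cO_X(j)\to\cO_Y(j)\to0$. We obtain
\[H^i(\cO_X(j))=0\ \ (2\le i\le d-1,\ j\in\mathbb Z),\qquad H^d(\cO_X(1-d))=0.\]
We also find that $v_0:H^1(\cO_X(j-1))\to H^1(\cO_X(j))$ is bijective for $j=0$, and for $j=-1$ when $d\ge3$.

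Suppose $H^1(\cO_X)\ne0$. If $v_1,\dots,v_{d-1}$ cut out a curve $D$, then $H^1(\cO_D)$ is the first hypercohomology group of their Koszul complex. As $H^s(\cO_X(-s))=0$ for $2\le s\le d-1$, this group contains
\[H^1(\cO_X)\Big/\sum_iv_iH^1(\cO_X(-1)).\]
We reach a contradiction by making this quotient nonzero with $D$ generically reduced.

Let $d=2$, and let $n$ be the dimension of the projective space of hyperplanes. The pairs formed by a smooth point of $X$ and a hyperplane tangent there form a family of dimension at most $n-1$. So the hyperplanes tangent along a curve form a family of dimension at most $n-2$. Since $\operatorname{Sing}X$ is finite, all members of a general pencil are generically reduced. The determinant of $v:H^1(\cO_X(-1))\to H^1(\cO_X)$ vanishes at some member of the pencil, as required.

Let $d\ge3$. The operators $vv_0^{-1}$ on $H^1(\cO_X)$ commute, as one checks on elements $v_0^2y$ with $y\in H^1(\cO_X(-2))$. Their transposes have a common eigenvector $\lambda$. Hence there is a hyperplane $W\subset V'$ such that $\lambda$ kills $W\cdot H^1(\cO_X(-1))$. The system $W$ has at most one base point. So general $v_1,\dots,v_{d-1}\in W$ cut out a curve $D$ meeting $\operatorname{Sing}X$ in a finite set.

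Let $x$ be a smooth point of $X$ which is not a base point. The differentials of the forms of $W$ vanishing at $x$ span a space of dimension at least $d-1$. Therefore it imposes at least $d$ conditions on $(v_1,\dots,v_{d-1})$ that $D$ pass through $x$ and be singular there. It follows that the general $D$ has finitely many singular points, as required.
\end{proof}

\begin{theorem}\label{regular}
Let $X$ be a variety with a very ample line bundle. The category $R(X)$ has right almost split sequences if and only if $X$ has minimal degree or is a smooth curve of genus one.
\end{theorem}

\begin{proof}
We use Lemma \ref{detect} throughout. Let $F\in R(X)$ be indecomposable. On a smooth curve of genus one, $F$ detects itself by Serre duality.

Let $X$ have minimal degree. Embed it by $\cO(1)$ in a projective space $P$ of dimension at least two. By Proposition \ref{exhaust} and Theorem \ref{sheaves}, some $Z_P\in R(P)$ detects $F$ in $R(P)$. A non-split extension $\xi$ of $G\in R(X)$ by $F$ remains non-split on $P$. So it has a nonzero pullback along some map $Z_P\to G$. This map factors through $Z_P|_X$, and then through the sheaf $Z\in R(X)$ which Lemma \ref{approx} attaches to $Z_P|_X$. Thus $Z$ detects $F$.

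For the converse, assume $X$ is of neither kind. There are three cases.

\smallskip
\emph{Case 1: $d\ge2$.} By Theorem \ref{mindeg} and Proposition \ref{curve} there is a generically reduced linear curve $D$ with $H^1(\cO_{D_{\rm red}})=H^1(\cO_D)\ne0$. By Lemma \ref{infinite}, $\cU(D)$ has infinitely many simple objects $G$. Each is supported on a union of components of $D$, so infinitely many have a common point $x$ in their supports. For these, $G_x$ is nonzero and not free over the local ring of $X$. Hence $\Ext^1(G,\cO_x)\ne0$. A sheaf detecting $\cO_x$ would map nontrivially to all of them, contrary to Lemma \ref{finite}.

\smallskip
\emph{Case 2: $X$ is a curve of arithmetic genus $g\ge2$.} Fix a line bundle $F\in\cU(X)$. For every line bundle $G\in\cU(X)$ we have $\chi(G^{-1}\otimes F)=1-g<0$, so $\Ext^1(G,F)\ne0$. By Lemmas \ref{finite} and \ref{infinite}, no sheaf detects $F$.

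\smallskip
\emph{Case 3: $X$ is a curve of arithmetic genus one with a singular point $q$.} We show that no $Z$ detects $\cO_q$. Twist all sheaves by $\cO(-1)$, so that $\cU(X)$ consists of the sheaves without cohomology. Fix a smooth point $x_0$ and put $L=\cO(x_0)$. Then $h^0(L)=1$ and $h^1(L)=0$. For $W$ of finite length, supported away from $x_0$, define $U(W)$ by the exact sequence
\begin{equation}\label{FM}
0\to U(W)\to H^0(W)\otimes L\to W\otimes L\to0.
\end{equation}
This is a form of the Fourier--Mukai transform of \cite{BK}, but we need only its definition. The second map is bijective on cohomology, so $U(W)\in\cU(X)$.

Put $Z'=\coker(Z\otimes L^{-1}\to\Hom(Z,L)^*\otimes\cO)$. Applying $\Hom(Z,-)$ to \eqref{FM} gives an isomorphism, natural in $W$,
\[\Hom(Z,U(W))\cong\Hom(Z',W).\]
For smooth $x\ne x_0$ the line bundles $U(\cO_x)=L(-x)$ are simple and pairwise non-isomorphic. By Lemma \ref{finite}, $\Hom(Z',\cO_x)=0$ for almost all $x$. So $Z'$ has finite length.

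Let $(\Lambda,\mathfrak m)$ be the local ring of $X$ at $q$, and choose $0\ne t\in\mathfrak m$ annihilating $Z'_q$. Consider the projection
\[\rho:W=\mathfrak m/t^2\mathfrak m\to W'=\mathfrak m/t\mathfrak m.\]
The elements of $W$ killed by $t$ lie in $\ker\rho$. Hence $U(\rho)f=0$ for every $f:Z\to U(W)$.

On the other hand, \eqref{FM} gives a natural isomorphism $\Ext^1(U(W),\cO_q)\cong\Ext^2_\Lambda(W,k)$, and likewise for $W'$. The composite
\[\Ext^2_\Lambda(W',k)\xrightarrow{\rho^*}\Ext^2_\Lambda(W,k)\to\Ext^2_\Lambda(\mathfrak m,k)\]
is surjective, because $t$ is a nonzero divisor on $\mathfrak m$ and acts as zero on the last group. That group is $\Ext^3_\Lambda(k,k)$, which is nonzero since $\Lambda$ is not regular. So there is a nonzero $\xi\in\Ext^1(U(W),\cO_q)$ in the image of $U(\rho)^*$. It satisfies $f^*\xi=0$ for every $f:Z\to U(W)$, and $Z$ does not detect $\cO_q$.
\end{proof}

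\begin{remark}
Part 2) of Theorem \ref{sheaves} does not extend to curves: on a smooth curve the sheaves of finite length form infinitely many tubes in $K_1(X)$. Two questions are not settled here. The first is whether $K_p(X)$ always has right almost split sequences when $d\geq2$ and $H^1(\cO(-1))\ne0$. The second is the shape of the components of $R(X)$ for varieties of minimal degree other than projective space.
\end{remark}

\begin{thebibliography}{GMRSZ}

\bibitem[AK]{AK} \'Alvarez-C\'onsul, L.; King, A., A functorial construction of moduli of sheaves, Invent. Math. 168 (2007), 613--666.

\bibitem[ARS]{ARS} Auslander, M.; Reiten, I.; Smal{\o}, S., Representation Theory of Artin Algebras, Cambridge Univ. Press (1995).

\bibitem[AS]{AS} Auslander, M.; Smal{\o}, S., Almost split sequences in subcategories, J. Algebra 69 (1981), 426--454.

\bibitem[AE]{AE} Avramov, L.; Eisenbud, D., Regularity of modules over a Koszul algebra, J. Algebra 153 (1992), 85--90.

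\bibitem[Ba]{Ba} Baer, D., Wild hereditary Artin algebras and linear methods, Manuscripta Math. 55 (1986), 69--82.

\bibitem[BF]{BF} Bissinger, D.; Farnsteiner, R., Representations of Kronecker quivers and Steiner bundles on Grassmannians, arXiv:2403.00079.

\bibitem[BK]{BK} Burban, I.; Kreussler, B., Fourier--Mukai transforms and semi-stable sheaves on nodal Weierstra{\ss} cubics, J. Reine Angew. Math. 584 (2005), 45--82.

\bibitem[EG]{EG} Eisenbud, D.; Goto, S., Linear free resolutions and minimal multiplicity, J. Algebra 88 (1984), 89--133.

\bibitem[EGHP]{EGHP} Eisenbud, D.; Green, M.; Hulek, K.; Popescu, S., Small schemes and varieties of minimal degree, Amer. J. Math. 128 (2006), 1363--1389.

\bibitem[ERT]{ERT} Eisenbud, D.; Reeves, A.; Totaro, B., Initial ideals, Veronese subrings, and rates of algebras, Adv. Math. 109 (1994), 168--187.

\bibitem[Ga]{Ga} Gabriel, P., Auslander--Reiten sequences and representation-finite algebras, Lecture Notes in Math. 831, Springer (1980), 1--71.

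\bibitem[GMRSZ]{GMRSZ} Green, E. L.; Mart\'{\i}nez-Villa, R.; Reiten, I.; Solberg, {\O}.; Zacharia, D., On modules with linear presentations, J. Algebra 205 (1998), 578--604.

\bibitem[H]{H} Hartshorne, R., Algebraic Geometry, Graduate Texts in Math. 52, Springer (1977).

\bibitem[J1]{J1} J{\o}rgensen, P., Auslander--Reiten sequences on schemes, Ark. Mat. 44 (2006), 97--103.

\bibitem[J2]{J2} J{\o}rgensen, P., Auslander--Reiten triangles in subcategories, J. K-Theory 3 (2009), 583--601.

\bibitem[KL]{KL} Kerner, O.; Lukas, F., Elementary modules, Math. Z. 223 (1996), 421--434.

\bibitem[LNP]{LNP} Liu, S.; Ng, P.; Paquette, C., Almost split sequences and approximations, arXiv:1203.5009.

\bibitem[M]{M} Mart\'{\i}nez-Villa, R., Koszul algebras and sheaves over projective space, arXiv:math/0405538.

\bibitem[MZ]{MZ} Mart\'{\i}nez-Villa, R.; Zacharia, D., Auslander--Reiten sequences, locally free sheaves and Chebysheff polynomials, Compositio Math. 142 (2006), 397--408.

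\bibitem[Mu]{Mu} Mumford, D., Pathologies III, Amer. J. Math. 89 (1967), 94--104.

\bibitem[Ri]{Ri} Ringel, C. M., Finite dimensional hereditary algebras of wild representation type, Math. Z. 161 (1978), 235--255.

\bibitem[W]{W} Worch, J., Categories of modules for elementary abelian $p$-groups and generalized Beilinson algebras, J. London Math. Soc. 88 (2013), 649--668.

\end{thebibliography}
\end{document}
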